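# The cost of an unknown block-exchangeable structure in large-scale rank correlation matrices

Claude

*Autonomous unpublished manuscript*

## Abstract

When $d$ variables fall into $K$ clusters with exchangeable dependence, the sample Kendall matrix can be improved by averaging it over blocks. Perreault, Duchesne and Nešlehová proved this for a known partition, fixed $d$ and a sample size $n$ tending to infinity. We give a finite-sample theory for an unknown partition. For each $\varepsilon\in(0,1]$, we construct a rank-based rule that selects a partition. The resulting block average has mean squared error at most $1+\varepsilon$ times that obtained with the true partition, plus a term of order $(d/n)\min\{\lambda\log(2K),d\}$, where $\lambda$ is the largest eigenvalue of the Kendall matrix. This holds for all $n\ge4$, all $d$ and $K$, and every partially exchangeable copula, with no separation between clusters. The additional term is optimal in order when $n\ge d/\lambda$, and the bound is false if only the Kendall matrix is assumed to have blocks. For Gaussian copulas, we determine the minimax rate for every sample size.

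## 1. Introduction

A sample correlation matrix has $d(d-1)/2$ noisy entries, and their errors accumulate when $d$ is large. If the variables form groups whose members are interchangeable, many entries estimate the same number and can be pooled. The groups are rarely known, however, so part of the gain must be spent on finding them. This article determines how much.

Perreault, Duchesne and Nešlehová [12] developed this idea for the matrix $T$ of Kendall's taus, assuming that the copula is invariant under permutations within clusters. Their Theorems 1 and 2 show that, given the partition, block averaging is the generalized least squares fit and reduces the asymptotic variance. Their Corollary 1 shows that an agglomerative path contains the true partition with probability tending to one. That result needs a fixed dimension, a nonsingular asymptotic covariance, and a partition identified by $T$. The risk of the estimator computed from a selected partition is studied there by simulation.

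Subsequent work treats tests of a given structure [13] and the variance of block averages over given groups [18]. Bunea et al. [3] find the separation needed to recover the clusters of a sub-Gaussian block covariance model exactly. Shah and Chandrasekaran [15] average covariance matrices over a known group, and Thornton [16] chooses the group from a small library by held-out likelihood. Wegkamp and Zhao [20] exploit low rank in elliptical copulas; for rank $K$ and large $n$, their squared error is of order $K\lambda d\log(d)/n$, where $\lambda=\|T\|_{\rm op}$. For networks with independent edges, an unknown partition is known to cost $d\log K$ parameters [5, 9]. That analysis does not carry over, because the entries of a sample Kendall matrix can be strongly dependent, with an unknown covariance.

We prove that a data-driven partition attains $1+\varepsilon$ times the risk of the true one, up to an additive term of order at most $\lambda d\log(2K)/n$. The comparison is made copula by copula, under partial exchangeability alone. To our knowledge, no such inequality was available for this model, even with a large constant in place of $1+\varepsilon$. The rule searches over all partitions, so it describes what is statistically possible and is not a practical algorithm.

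Section 2 sets the notation. Section 3 presents the rule and its risk bound. Section 4 shows that the remainder and the hypothesis are both needed. Section 5 gives the minimax rate for Gaussian copulas, and Section 6 concludes. Concentration inequalities are collected in Appendix A and the remaining proofs in Appendix B.

## 2. Partial exchangeability and block averaging

Let $X\in\mathbb R^d$, $d\ge2$, have continuous margins $F_1,\dots,F_d$, and let $X_1,\dots,X_n$ be independent copies of $X$, with $n\ge4$. Put $S_{ab}=\operatorname{sign}(X_a-X_b)\in\{-1,1\}^d$ and $S=S_{12}$. The Kendall matrix and its sample version are
$$
T=\mathrm E(SS^\top),\qquad \hat T=\binom n2^{-1}\sum_{a<b}S_{ab}S_{ab}^\top .
$$
Both are positive semidefinite with unit diagonal, so their largest eigenvalues lie in $[1,d]$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the Frobenius, or Euclidean, inner product and norm, and $\|\cdot\|_{\rm op}$ for the operator norm. The letters $C$ and $c$ denote positive absolute constants that may change from line to line.

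For a partition $\mathcal G=\{\mathcal G_1,\dots,\mathcal G_K\}$ of $\{1,\dots,d\}$, let $\mathfrak S_{\mathcal G}$ be the group of permutation matrices that preserve every cluster. The following condition is that of [12].

**Partial Exchangeability Assumption (PEA).** *The distribution of $(F_j(X^{(j)}))_{j\le d}$, where $X^{(j)}$ is the $j$th coordinate of $X$, is invariant under $\mathfrak S_{\mathcal G}$.*

Let $\mathcal T_{\mathcal G}$ be the space of symmetric matrices $A$ such that $hAh^\top=A$ for all $h\in\mathfrak S_{\mathcal G}$. The orthogonal projection onto it is
$$
\Pi_{\mathcal G}A=|\mathfrak S_{\mathcal G}|^{-1}\sum_{h\in\mathfrak S_{\mathcal G}}hAh^\top .
$$
Thus $\Pi_{\mathcal G}\hat T$ is the block average of [12]. Our benchmark is its risk,
$$
R(\mathcal G)=\mathrm E\|\Pi_{\mathcal G}\hat T-T\|^2 .
$$
Under the PEA, the law of $S$ is invariant under $\mathfrak S_{\mathcal G}$ and $T\in\mathcal T_{\mathcal G}$. Hence $R(\mathcal G)\le \mathrm E\|\hat T-T\|^2\le 2d^2/n$. The cost of not knowing $\mathcal G$ will be expressed through
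$$
\Delta(K,\lambda)=\frac dn\,\min\{\lambda\log(2K),\,d\}.
$$

## 3. Learning the partition

### 3.1 Scoring a candidate

We first need a measure of the bias caused by averaging over a candidate partition $\mathcal H$. Set $p_{ij}=1/m$ if $i$ and $j$ lie in the same cluster of $\mathcal H$ and this cluster has size $m$. Set $p_{ij}=0$ otherwise. Let $A^{ij}$ be the matrix $A$ with rows and columns $i$ and $j$ interchanged, and define
$$
L_{\mathcal H}A=\frac12\sum_{i,j}p_{ij}(A-A^{ij}).
$$

**Proposition 1.** *The operator $L_{\mathcal H}$ is self-adjoint on symmetric matrices, and*
$$
\|A-\Pi_{\mathcal H}A\|^2\le\langle A,L_{\mathcal H}A\rangle\le4\|A-\Pi_{\mathcal H}A\|^2,\qquad \|L_{\mathcal H}A\|_{\rm op}\le4\|A\|_{\rm op}.
$$

So $\langle T,L_{\mathcal H}T\rangle$ is the squared bias up to a factor of four. It is built from comparisons of two rows at a time. This matters because the noise in a single row of $\hat T$ has covariance at most $2T/n$, whatever the dependence between rows.

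Let $Y$ and $Z$ be the sample Kendall matrices of the first $\lfloor n/2\rfloor$ observations and of the remaining ones. Write $A\wedge\mu$ for the matrix obtained from $A$ by lowering to $\mu$ all eigenvalues that exceed $\mu$. For each partition $\mathcal J$ and each $\mu\in\{1,\dots,d\}$, put
$$
A_{\mathcal J,\mu}=(\Pi_{\mathcal J}Y)\wedge\mu,\qquad w(\mathcal J)=3d+\log N_{|\mathcal J|},
$$
where $N_k\le k^d$ is the number of partitions into $k$ clusters. Given $\varepsilon\in(0,1]$, fix
$$
\gamma=\varepsilon/1250,\qquad\eta=\gamma^2,\qquad\kappa=2^{18}.
$$
The score of $\mathcal H$ is
$$
\beta(\mathcal H)=\max_{\mathcal J,\mu}\Big\{\langle Z,L_{\mathcal H}A_{\mathcal J,\mu}\rangle-\eta\|A_{\mathcal J,\mu}-Z\|^2-\frac{\kappa\mu\, w(\mathcal J)}{\eta n}\Big\}.
$$
The first half of the sample proposes directions in which $\mathcal H$ may be wrong, and the second half checks them. Measuring bias by a maximum of penalized comparisons is an idea of Goldenshluger and Lepski [6].

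### 3.2 Structure selection

Among partitions with negligible bias, a smaller value of $\|\Pi_{\mathcal H}\hat T\|$ means that more noise has been removed. We therefore choose
$$
\hat{\mathcal G}\in\arg\min_{\mathcal H}\Big\{\|\Pi_{\mathcal H}\hat T\|^2+\frac4\gamma\,\beta(\mathcal H)\Big\},\tag{1}
$$
with ties broken in a fixed way. The rule uses only the ranks and $\varepsilon$.

**Theorem 1.** *Let $n\ge4$, $d\ge2$ and $\varepsilon\in(0,1]$. For every distribution with continuous margins and every partition $\mathcal G$ that satisfies the PEA,*
$$
\mathrm E\|\Pi_{\hat{\mathcal G}}\hat T-T\|^2\le(1+\varepsilon)R(\mathcal G)+C\varepsilon^{-5}\,\Delta(|\mathcal G|,\|T\|_{\rm op}).
$$

**Remark 1.** The clusters may have any sizes, they need not be distinguishable through $T$, and $d$ may far exceed $n$. Whenever $\Delta=o\{R(\mathcal G)\}$, the risk is within a factor $1+\varepsilon+o(1)$ of the benchmark. The remainder is of smaller order than $d^2/n$ when $\|T\|_{\rm op}\log(2K)=o(d)$. For fixed $d$ it has the same order as $d^2/n$, and the asymptotic results of [12] are then complementary to Theorem 1.

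## 4. Limits to improvement

Let $\mathcal N(K,\lambda)$ be the class of centered Normal distributions with unit variances such that $\|T\|_{\rm op}\le\lambda$ and the PEA holds for a partition into at most $K$ clusters. In what follows, an estimator is any function of the sample.

**Theorem 2.** *There is an absolute constant $n_0$ with the following property. Let $n,d\ge n_0$, $3\le K\le d$, $2\le\lambda\le d$ and $n\ge d/\lambda$. For every estimator $\check T$, some member of $\mathcal N(K,\lambda)$, with partition $\mathcal G$, satisfies*
$$
\mathrm E\|\check T-T\|^2\ge2R(\mathcal G)+c\,\Delta(K,\lambda).
$$

Thus, in this range, the remainder in Theorem 1 has the right order in all of $n$, $d$, $K$ and $\lambda$.

The estimator $\Pi_{\mathcal G}\hat T$ is unbiased as soon as $T\in\mathcal T_{\mathcal G}$. One might therefore hope to assume only a block structure of the matrix, in the spirit of [18]. This is not possible, for any estimator and any constants.

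**Proposition 2.** *Let $d$ be a sufficiently large power of two and let $n\ge d\log d$. For every estimator $\check T$, there are a distribution with continuous margins and a partition $\mathcal G$ into two clusters such that $T\in\mathcal T_{\mathcal G}$, $\|T\|_{\rm op}\le2$ and*
$$
R(\mathcal G)+\Delta(2,2)\le Cd/n,\qquad \mathrm E\|\check T-T\|^2\ge c\,d\log(d)/n .
$$

## 5. Gaussian copulas and linear correlation

For Gaussian copulas, the benchmark can be bounded explicitly. This gives the minimax risk with no condition linking $n$ and $d$.

**Theorem 3.** *Let $d$ exceed an absolute constant, and let $n\ge4$, $3\le K\le d$ and $2\le\lambda\le d$. Put $s=\min(K\lambda,d)$. Then, up to absolute constant factors,*
$$
\inf_{\check T}\sup_{\mathcal N(K,\lambda)}\mathrm E\|\check T-T\|^2\asymp\min\Big\{\lambda s,\ \frac{s^2}{n}+\Delta(K,\lambda)\Big\}.
$$
*The first term of the minimum is attained by the identity matrix, and the second by $\Pi_{\hat{\mathcal G}}\hat T$ with $\varepsilon=1$. The same rate holds for the linear correlation matrix $P=\sin(\pi T/2)$, the sine being applied entrywise.*

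Both estimators are margin-free, so the upper bound holds for arbitrary continuous margins.

**Example 1.** For bounded $\lambda$, the rate is $\min\{K,(K^2+d\log K)/n\}$. With a fixed number of clusters, the risk of $\Pi_{\hat{\mathcal G}}\hat T$ is $O(d/n)$. The risk of $\hat T$ is of order $d^2/n$ already under independence.

## 6. Conclusion

The benefit of block averaging survives when the partition must be learned, up to a cost of order $\Delta(K,\lambda)$. This holds in finite samples and for every partially exchangeable copula.

Two questions remain open. We do not know whether $1+\varepsilon$ can be replaced by $1$, and we have not optimized the constants or the power $\varepsilon^{-5}$. We also do not know which remainder can be reached in polynomial time. Evidence from network models [10] suggests that it is larger when $K$ grows.

## Appendix A. Concentration under the PEA

In this appendix, $\mathcal G$ satisfies the PEA, $K=|\mathcal G|$, $\Pi=\Pi_{\mathcal G}$ and $\lambda=\|T\|_{\rm op}$. The matrix $Q$ is any of $\hat T$, $Y$, $Z$, and $\tilde Q=\Pi Q$.

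Following Hoeffding [8], $Q$ is an average of matrices, each of which is the mean of $N\ge n/7$ independent copies of $SS^\top$. By Jensen's inequality, for any affine function $f$,
$$
\mathrm Ee^{f(SS^\top)}\le1\quad\Longrightarrow\quad \mathrm Ee^{nf(Q)/7}\le1.\tag{A.1}
$$
Also, since $x_+\le e^x$, if $s_m>0$ and $\mathrm Ee^{U_m/s_m}\le1$ for all $m$, then
$$
\mathrm E\max_m(U_m-s_mw_m)_+\le\sum_m s_me^{-w_m}.\tag{A.2}
$$

### A.1 Noise orthogonal to the blocks

The first lemma is a conditional Hanson–Wright inequality; see [1] for related results under dependence. The Gaussian linearization in the proof is the one used in [14].

**Lemma A1.** *Let $M=\Pi(SS^\top)$. For symmetric $A$ and $|t|\,\|A\|_{\rm op}\le1/32$,*
$$
\mathrm E\exp\big[t\langle SS^\top-M,A\rangle-512t^2\operatorname{tr}\{A(I+M)A\}\big]\le1.
$$

*Proof.* Condition on the sums of $S$ over the clusters. Then $S$ is uniform on an orbit of $\mathfrak S_{\mathcal G}$, and $M=\mathrm E(SS^\top)$ is constant. Let $m=\mathrm ES$, so that $mm^\top\preceq M$. Let $S'$ be an independent draw from the same orbit.

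Given $S+S'$, the vector $(S-S')/2$ is uniform among the sign vectors on $\{i:S_i\ne S_i'\}$ that sum to zero in each cluster. It can be generated by matching these indices at random within clusters and giving each matched pair $\{i,j\}$ the value $\pm(e_i-e_j)$, with independent signs. Since $\cosh\{2(v_i-v_j)\}\le\exp(4v_i^2+4v_j^2)$, we get, for all $v\in\mathbb R^d$,
$$
\mathrm E\big(e^{\langle v,S-S'\rangle}\mid S+S'\big)\le e^{4\|v\|^2},\qquad\text{and hence}\qquad \mathrm Ee^{\langle v,S-m\rangle}\le e^{4\|v\|^2}.
$$
Now $S^\top AS-S'^\top AS'=\langle S-S',A(S+S')\rangle$. By Jensen's inequality and convexity,
$$
\mathrm Ee^{t\langle SS^\top-M,A\rangle}\le \mathrm Ee^{4t^2\|A(S+S')\|^2}\le \mathrm Ee^{16t^2\|AS\|^2}\le e^{32t^2\|Am\|^2}\,\mathrm Ee^{32t^2\|A(S-m)\|^2}.
$$
With $g$ an independent standard Normal vector, the last expectation equals
$$
\mathrm Ee^{8t\langle Ag,S-m\rangle}\le \mathrm Ee^{256t^2\|Ag\|^2}\le e^{512t^2\|A\|^2}.
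$$
The final step uses $(1-u)^{-1/2}\le e^u$ on $[0,1/2]$. As $\|Am\|^2\le\operatorname{tr}(AMA)$, the claim follows. ∎

The variance term in Lemma A1 involves a random matrix whose norm can greatly exceed $\lambda$. The next lemma removes it when the spectrum of the test matrix is bounded.

**Lemma A2.** *Let $A$ be a fixed matrix with $0\preceq A\preceq\mu I$, where $\mu\ge1$. Let $F=aL_{\mathcal G}+b(\mathrm{Id}-\Pi)$ with $0\le a\le1$ and $|b|\le2$. For any $\theta\in(0,1]$,*
$$
\mathrm E\exp\Big[\frac{\theta n}{\kappa\mu}\big\{\langle Q-\tilde Q,FA\rangle-\theta\|A-\tilde Q\|^2\big\}\Big]\le1.
$$

*Proof.* Put $q(B)=\operatorname{tr}\{B(I+\tilde Q)B\}$ for symmetric $B$. This positive definite quadratic form is invariant under $\mathfrak S_{\mathcal G}$. With respect to it, $\Pi$ is therefore an orthogonal projection and $F$ is self-adjoint. By Proposition 1, $F$ vanishes on $\mathcal T_{\mathcal G}$ and has eigenvalues in $[-2,6]$. Since $\tilde Q\wedge\mu\in\mathcal T_{\mathcal G}$,
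$$
q(FA)\le36\,q(A-\Pi A)\le36\,q(A-\tilde Q\wedge\mu).
$$
For $x\in[0,\mu]$ and $y\ge0$, we have
$$
(1+y)\{x-\min(y,\mu)\}^2\le2\mu(x-y)^2.
$$
This is clear if $y\le\mu$. If $y>\mu$, use $1+y\le2y$ and $(\mu-x)/(y-x)\le\mu/y$.

Let $(x_i,u_i)$ and $(y_j,v_j)$ be orthonormal eigenpairs of $A$ and $\tilde Q$. Multiply the inequality for $(x_i,y_j)$ by $\langle u_i,v_j\rangle^2$ and sum over $i$ and $j$. This gives
$$
q(FA)\le72\mu\|A-\tilde Q\|^2 .
$$
Moreover, $\|FA\|_{\rm op}\le6\mu$. Apply Lemma A1 to $FA$ with $t=7\theta/(\kappa\mu)$. Its exponent is affine in $SS^\top$, so (A.1) yields
$$
\mathrm E\exp\big[(nt/7)\{\langle Q-\tilde Q,FA\rangle-512t\,q(FA)\}\big]\le1.
$$
The claim follows because $512\cdot72\cdot7\le\kappa$. ∎

### A.2 Noise in the comparison of rows

**Lemma A3.** *Let $B\in\mathcal T_{\mathcal G}$ be fixed, let $\mu\ge\max(\|B\|_{\rm op},\lambda)$, and let $\theta\in(0,1]$. There is a random variable $\zeta\ge0$ with $\mathrm E\zeta\le C\mu d\log(2K)/(\theta n)$ such that, simultaneously for all partitions $\mathcal H$,*
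$$
|\langle Q-T,L_{\mathcal H}B\rangle|\le\theta\big\{\langle B,L_{\mathcal H}B\rangle+\|\tilde Q-T\|^2\big\}+\zeta.
$$

*Proof.* Write $D=Q-T$, $r=\|\tilde Q-T\|$ and $a^2=\langle B,L_{\mathcal H}B\rangle$. Let $m_i$ be the size of the cluster of $\mathcal G$ that contains $i$.

*Decomposition.* For each $k$, the differences $B_{il}-B_{jl}$ with $l\in\mathcal G_k\setminus\{i,j\}$ have a common value. Let $v^{ij}\in\mathbb R^d$ take this value on all of $\mathcal G_k$, and take the value zero there if no such $l$ exists. Then $v^{ij}=-v^{ji}$. This vector depends only on the clusters of $i$ and $j$, and it vanishes when they coincide. Otherwise each cluster loses at most one index, so
$$
m_i(v^{ij}_i)^2\le\|v^{ij}\|^2\le2\sum_{l\ne i,j}(B_{il}-B_{jl})^2\le\tfrac12\|B-B^{ij}\|^2 .
$$
Because $D$ has zero diagonal,
$$
\tfrac12\langle D,B-B^{ij}\rangle=\sum_{l\ne i,j}(D_{il}-D_{jl})v_l^{ij}=(Dv^{ij})_i-(Dv^{ij})_j+D_{ij}(v_i^{ij}-v_j^{ij}).
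$$
Summing against the symmetric weights $p_{ij}$ of $\mathcal H$ gives
$$
\langle D,L_{\mathcal H}B\rangle=2\sum_{i,j}p_{ij}(Dv^{ij})_i+2\sum_{i,j}p_{ij}D_{ij}v_i^{ij}.\tag{A.3}
$$

Let $V=\sum_{i,j}p_{ij}v^{ij}(v^{ij})^\top$, which belongs to $\mathcal T_{\mathcal G}$. Since $a^2=\frac14\sum p_{ij}\|B-B^{ij}\|^2$, we have $\operatorname{tr}V\le2a^2$. The vector $v^{ij}-B(e_i-e_j)$ is supported on $\{i,j\}$, with entries bounded by $4\mu$. For a unit vector $x$, it follows that
$$
|\langle v^{ij},x\rangle|\le z_i+z_j,\qquad z_i=|(Bx)_i|+4\mu|x_i|,\qquad\|z\|\le5\mu.
$$
As $(p_{ij})$ is doubly stochastic, $\|V\|_{\rm op}\le100\mu^2$. Therefore $\|V\|\le15\mu a$, and
$$
\langle Q+T,V\rangle=2\langle T,V\rangle+\langle\tilde Q-T,V\rangle\le4\mu a^2+15\mu ar\le12\mu(a^2+r^2).\tag{A.4}
$$

*The first sum in (A.3).* We use the self-normalization of [2]. The inequality $e^{x-x^2/2}\le1+x+x^2/2$ holds on $\mathbb R$. Thus any bounded random variable $U$ satisfies
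$$
\mathrm E\exp\{U-\mathrm EU-(U^2+\mathrm EU^2)/2\}\le1.
$$
Take $U=\pm tS_i\langle S,v\rangle$, for which $U^2=t^2v^\top SS^\top v$ is linear in $SS^\top$. By (A.1),
$$
\mathrm E\exp\big[(nt/7)\{\pm(Dv)_i-(t/2)\,v^\top(Q+T)v\}\big]\le1.
$$
For each $i$ there are at most $K$ distinct vectors $v^{ij}$. By (A.2), the variable
$$
\zeta_i=\max_j\big\{|(Dv^{ij})_i|-(t/2)(v^{ij})^\top(Q+T)v^{ij}\big\}_+
$$
has mean at most $7\{1+\log(2K)\}/(nt)$. It does not depend on $\mathcal H$. With $t=\theta/(24\mu)$, (A.4) bounds the modulus of the first sum by
$$
\theta(a^2+r^2)/2+2\sum_i\zeta_i .
$$

*The second sum in (A.3).* Since $\sum_i1/m_i=K$, its modulus is at most
$$
\sum_{i,j}p_{ij}\Big(\frac\theta4\|v^{ij}\|^2+\frac{4D_{ij}^2}{\theta m_i}\Big)\le\frac\theta2a^2+\frac{4K}\theta\max_{i,j}D_{ij}^2 .
$$
Hoeffding's inequality [8] gives $\Pr(|D_{ij}|>x)\le2e^{-nx^2/14}$, so $\mathrm E\max D_{ij}^2\le C\log(2d)/n$. Finally,
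$$
K\log(2d)=K\log(2K)+K\log(d/K)\le d\log(2K)+d.
$$
Take $\zeta=2\sum_i\zeta_i+4K\max D_{ij}^2/\theta$. ∎

## Appendix B. Proofs

### B.1 Proofs from Section 3

**Proof of Proposition 1.** Each map $A\mapsto A^{ij}$ is an isometric involution. So $L_{\mathcal H}$ is self-adjoint and
$$
\langle A,L_{\mathcal H}A\rangle=\tfrac14\sum p_{ij}\|A-A^{ij}\|^2 .
$$
Its kernel is therefore $\mathcal T_{\mathcal H}$. With $u=e_i-e_j$,
$$
A-A^{ij}=uu^\top A+Auu^\top-(u^\top Au)uu^\top .
$$
The matrix $\frac12\sum p_{ij}uu^\top=I-(p_{ij})$ is an orthogonal projection, and $|u^\top Au|\le2\|A\|_{\rm op}$. Hence $\|L_{\mathcal H}A\|_{\rm op}\le4\|A\|_{\rm op}$, and all eigenvalues of $L_{\mathcal H}$ are at most $4$.

Consider the walk on the permutations of $m\ge2$ letters that transposes two independent uniform letters. Diaconis and Shahshahani [4] showed that its spectral gap is $2/m$. In any orthogonal representation, the nonzero eigenvalues of $(2m)^{-1}\sum_{i,j}\{1-(i\,j)\}$ are thus at least $1$. The operator $L_{\mathcal H}$ is a sum of commuting operators of this form, one for each cluster. Its nonzero eigenvalues are therefore at least $1$. ∎

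**Proof of Theorem 1.** We use the notation of Appendix A and set
$$
r=\|\Pi\hat T-T\|,\qquad r_Y=\|\tilde Y-T\|,\qquad r_Z=\|\tilde Z-T\|,\qquad b_{\mathcal H}^2=\langle T,L_{\mathcal H}T\rangle .
$$
By the variance formula for $U$-statistics [7], the benchmark risk at sample size $m$ equals $\{4(m-2)\sigma_1+2\sigma_2\}/\{m(m-1)\}$ for some $\sigma_1,\sigma_2\ge0$. Each half of the sample has a size $m$ with $n(n-1)\le10m(m-1)$. Hence
$$
\mathrm Er^2=R(\mathcal G),\qquad \mathrm E(r_Y^2+r_Z^2)\le20R(\mathcal G).\tag{B.1}
$$
Put $x=\lambda d\log(2K)/n$.

*Step 1: the true partition has a low score.* With $F=L_{\mathcal G}+2\eta(\mathrm{Id}-\Pi)$, any symmetric $A$ satisfies
$$
\langle Z,L_{\mathcal G}A\rangle-\eta\|A-Z\|^2=\langle Z-\tilde Z,FA\rangle-\eta\|A-\tilde Z\|^2-\eta\|Z-\tilde Z\|^2 .
$$
Condition on $Y$, and apply Lemma A2 and (A.2) to the matrices $A_{\mathcal J,\mu}$. Since $\sum_{\mathcal J,\mu}\mu e^{-w(\mathcal J)}\le d^3e^{-3d}\le1$, we obtain
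$$
\beta(\mathcal G)\le-\eta\|Z-\tilde Z\|^2+\zeta_1,\qquad \mathrm E\zeta_1\le\kappa/(\eta n).\tag{B.2}
$$

*Step 2: biased partitions have a high score.* Let $\mu_0=\min(d,\lceil2\lambda/\eta\rceil)$ and $A_0=\tilde Y\wedge\mu_0=A_{\mathcal G,\mu_0}$. This matrix lies in $\mathcal T_{\mathcal G}$. It is the projection of $\tilde Y$ onto the convex set $\{A\preceq\mu_0I\}$, which contains $T$. So $\|A_0-T\|\le r_Y$. For any $\mathcal H$,
$$
\langle Z,L_{\mathcal H}A_0\rangle=b_{\mathcal H}^2+\langle\tilde Y-T,L_{\mathcal H}T\rangle-\langle\tilde Y-A_0,L_{\mathcal H}T\rangle+\langle Z-T,L_{\mathcal H}A_0\rangle .\tag{B.3}
$$
We bound the three inner products on the right, uniformly in $\mathcal H$.

The first is the average over $h\in\mathfrak S_{\mathcal G}$ of $\langle Y-T,L_{h\mathcal H}T\rangle$, and $b_{h\mathcal H}=b_{\mathcal H}$. By Lemma A3 with $B=T$, its modulus is at most $\eta(b_{\mathcal H}^2+r_Y^2)+\zeta_2$, where $\mathrm E\zeta_2\le Cx/\eta$.

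The second vanishes if $\mu_0=d$. Otherwise $\mu_0-\lambda\ge\lambda/\eta$. Summing over the eigenvalues $y$ of $\tilde Y$ that exceed $\mu_0$,
$$
r_Y^2\ge\sum(y-\lambda)^2\ge(\lambda/\eta)\operatorname{tr}(\tilde Y-A_0).
$$
As $\tilde Y-A_0\succeq0$ and $\|L_{\mathcal H}T\|_{\rm op}\le4\lambda$, its modulus is at most $4\eta r_Y^2$.

For the third, apply Lemma A3 to $Z$ with $B=A_0$, conditionally on $Y$. Proposition 1 gives $\langle A_0,L_{\mathcal H}A_0\rangle\le2b_{\mathcal H}^2+8r_Y^2$. So its modulus is at most $\eta(2b_{\mathcal H}^2+8r_Y^2+r_Z^2)+\zeta_3$, where $\mathrm E\zeta_3\le Cx/\eta^2$.

Next, we have
$$
\|A_0-Z\|^2\le\|Z-\tilde Z\|^2+2(r_Y^2+r_Z^2),\qquad \kappa\mu_0w(\mathcal G)/(\eta n)\le Cx/\eta^2 .
$$
Use $A_0$ in the maximum that defines $\beta(\mathcal H)$, and subtract (B.2). Since $3\eta\le1/2$, for all $\mathcal H$,
$$
\beta(\mathcal H)-\beta(\mathcal G)\ge\tfrac12b_{\mathcal H}^2-15\eta(r_Y^2+r_Z^2)-\zeta_4,\qquad \mathrm E\zeta_4\le Cx/\eta^2.\tag{B.4}
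$$

*Step 3: the selected partition.* Write $\hat\Pi=\Pi_{\hat{\mathcal G}}$, $b=b_{\hat{\mathcal G}}$ and $W=\hat T-\Pi\hat T$. Proposition 1 gives $\|T-\hat\Pi T\|\le b$. Expanding the squares and using $\langle T,W\rangle=0$,
$$
\begin{aligned}
\|\hat\Pi\hat T-T\|^2-r^2={}&\big(\|\hat\Pi\hat T\|^2-\|\Pi\hat T\|^2\big)+2\|T-\hat\Pi T\|^2\\
&+2\langle T-\hat\Pi T,\Pi\hat T-T\rangle-2\langle W,\hat\Pi T\rangle .
\end{aligned}\tag{B.5}
$$
By (1) and (B.4), the first term is at most
$$
-2b^2/\gamma+60\gamma(r_Y^2+r_Z^2)+4\zeta_4/\gamma .
$$
The next two terms together are at most $2b^2+b^2/\gamma+\gamma r^2$.

For the last term, note that at most $K^d$ distinct matrices $T'$ arise from $T$ by permuting the variables. Apply Lemma A2 with $F=-2(\mathrm{Id}-\Pi)$ and $\mu=\lambda$, followed by (A.2). For all such $T'$,
$$
-2\langle W,T'\rangle\le\gamma\|T'-\Pi\hat T\|^2+\zeta_5,\qquad \mathrm E\zeta_5\le Cx/\gamma .
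$$
Average this over $T'=hTh^\top$ with $h\in\mathfrak S_{\hat{\mathcal G}}$. The mean of $T'$ is $\hat\Pi T$, and the mean of $\|T'-T\|^2$ is $2\|T-\hat\Pi T\|^2$. Therefore
$$
-2\langle W,\hat\Pi T\rangle\le\gamma(4b^2+2r^2)+\zeta_5 .
$$

The total coefficient of $b^2$ in (B.5) is $2+4\gamma-1/\gamma<0$. Taking expectations and using (B.1),
$$
\mathrm E\|\hat\Pi\hat T-T\|^2\le(1+1203\gamma)R(\mathcal G)+Cx/\gamma^5 .\tag{B.6}
$$

*Step 4: the bound $d^2/n$.* Let
$$
e^2=\|\hat T-T\|^2+\|Y-T\|^2+\|Z-T\|^2,
$$
so that $\mathrm Ee^2\le Cd^2/n$. Let $\mathcal G_0$ be the partition into singletons. Then $\beta(\mathcal G_0)\le0$, $A_{\mathcal G_0,d}=Y$ and $w(\mathcal G_0)=3d$. Proposition 1 and the Cauchy–Schwarz inequality give $\langle Z,L_{\hat{\mathcal G}}Y\rangle\ge b^2/2-Ce^2$. Comparing $\hat{\mathcal G}$ with $\mathcal G_0$ in (1),
$$
\frac{b^2}2-Ce^2-\frac{3\kappa d^2}{\eta n}\le\beta(\hat{\mathcal G})\le\frac\gamma4\|\hat T-\hat\Pi\hat T\|^2\le\frac\gamma2(b^2+e^2).
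$$
Thus
$$
\mathrm E\|\hat\Pi\hat T-T\|^2\le \mathrm E(b^2+e^2)\le Cd^2/(\eta n).
$$
Together with (B.6), this proves the theorem. ∎

### B.2 Proofs from Sections 4 and 5

For a Normal vector with correlation matrix $P$, we have $T=(2/\pi)\arcsin P$ entrywise, and $\|T\|_{\rm op}\le\|P\|_{\rm op}$ [20, Theorem 2.3]. Its PEA is equivalent to $P\in\mathcal T_{\mathcal G}$.

**Lemma B1.** *Suppose that $T\in\mathcal T_{\mathcal G}$. Let $m_k=|\mathcal G_k|$ and $y_k=(\sum_{i\in\mathcal G_k}S_i)^2/m_k$. Then*
$$
R(\mathcal G)\le\frac4n\,\mathrm E\Big\{\sum_k(1+y_k)\Big\}^2 .
$$
*For a Normal vector with within-cluster correlations $\rho_k$, taken to be zero for singletons,*
$$
R(\mathcal G)\le\frac Cn\Big\{|\mathcal G|+\sum_km_k(\rho_k)_+\Big\}^2 .
$$

*Proof.* The variance of a $U$-statistic of order two is at most $2/n$ times that of its kernel. So $R(\mathcal G)\le(2/n)\mathrm E\|\Pi_{\mathcal G}(SS^\top)-I\|^2$. The first claim follows from
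$$
\|\Pi_{\mathcal G}(SS^\top)-I\|^2=\sum_{k\ne l}y_ky_l+\sum_{k:\,m_k\ge2}\frac{m_k}{m_k-1}(y_k-1)^2 .
$$
For the second, by Minkowski's inequality it suffices to show that $\mathrm Ey^2\le C(1+m\rho_+)^2$ in a cluster of size $m$ with correlation $\rho$. This is trivial if $\rho=1$.

Otherwise, the signs in the cluster are distributed as $\operatorname{sign}(g_i-\xi)$, where $g_1,\dots,g_m$ are independent standard Normal. If $\rho\ge0$, then $\xi$ is an independent centered Normal variable with variance $\rho/(1-\rho)$. If $\rho<0$, then $\xi=a\bar g$ for some $a\in[0,1]$. Let $\Phi_m$ be the empirical distribution function of the $g_i$, and $\Phi$ the Normal one. Then
$$
\sqrt{y/m}=|1-2\Phi_m(\xi)|\le2\|\Phi_m-\Phi\|_\infty+\min(1,|\xi|).
$$
The Dvoretzky–Kiefer–Wolfowitz inequality gives $\mathrm E\|\Phi_m-\Phi\|_\infty^4\le C/m^2$. Also $\mathrm E\min(1,\xi^4)\le C(\rho_+^2+m^{-2})$. The claim follows. ∎

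**Lemma B2.** *Let $d\ge60$ and $\nu\ge2$, and let $r\ge1$ be an integer with $r\nu\le d$.*

*(i) Suppose that $r=gq$ for positive integers $g,q$, and that $r\log r\le d$. There is a subfamily of $\mathcal N(r+(2q)^g,\nu)$, on which $\sum_km_k(\rho_k)_+\le r\nu$, whose minimax risk is at least*
$$
c\min\{\nu dg\log(2q)/n,\ r\nu^2\}.
$$

*(ii) If $r\ge6$, the minimax risk over $\mathcal N(2r+1,\nu)$ is at least $c\min(r^2\nu^2/n,\ r\nu^2)$.*

*Both bounds hold for estimating $T$ and for estimating $P$.*

*Proof.* We use Fano's inequality in the following form. Consider distributions indexed by at least half of the words of length $J\ge30$ over $2q$ letters. Suppose that their $n$-fold products have Kullback–Leibler divergence at most $J\log(2q)/10$ from a common distribution. Suppose also that the squared distance between their parameters is at least $\alpha$ times the Hamming distance. Then the minimax risk is at least $c\alpha J$.

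Indeed, a Hamming ball of radius $J/8$ contains at most $(2q)^{0.7J}$ words. There is thus a $J/8$-separated subfamily of at least $(2q)^{0.3J}/2$ words. By Fano's inequality, any test among them has average error probability at least $1/2$. Since $|\arcsin x-\arcsin y|\ge|x-y|$, it suffices below to separate the matrices $P$.

Put $m=\lfloor d/(2r)\rfloor\ge d/(4r)$ and $\theta^2=\nu/(8m)\le1/2$. Let $\xi\in\mathbb R^r$ be standard Normal. In both constructions, attach to each $\xi_j$ a cluster of $m$ variables of the form $\theta\xi_j+\sqrt{1-\theta^2}\,e$. Here and below, each $e$ is a new independent standard Normal variable.

(i) Let the other $N=d-rm\ge d/2$ variables be
$$
\delta(\Omega\xi)_i+\sqrt{1-g\delta^2}\,e,\qquad\delta^2=\tfrac1{20}\min\{\log(2q)/n,\ \nu q/d\}.
$$
The columns of the $N\times r$ matrix $\Omega$ are split into $g$ groups of size $q$. Each row has exactly one nonzero entry, equal to $\pm1$, in each group. So $\Omega$ is a word of length $J=Ng$ over $2q$ letters, and there are at most $r+(2q)^g$ clusters. Note that $g\delta^2\le1/2$.

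For uniform $\Omega$, the rows are independent, with squared norm $g$ and second moment matrix $I/q$. The matrix Chernoff bound [17, Theorem 5.1.1] states that a sum $\Sigma$ of independent positive semidefinite $r\times r$ matrices, each of norm at most $g$, satisfies $\mathrm E\|\Sigma\|_{\rm op}\le2\|\mathrm E\Sigma\|_{\rm op}+g\log r$. Hence $\mathrm E\|\Omega\|_{\rm op}^2\le3d/q$, and at least half of the words have $\|\Omega\|_{\rm op}^2\le6d/q$. We keep those.

For them, the $d\times r$ loading matrix has squared operator norm at most $\nu/8+3\nu/10\le\nu/2$. Thus $\|P\|_{\rm op}\le1+\nu/2\le\nu$. The sum $\sum m_k(\rho_k)_+$ is at most the squared Frobenius norm of the loading matrix, and so at most $r\nu$.

Take as common distribution the one obtained by setting $\Omega=0$ with the same residual variances. Conditioning on $\xi$ shows that the divergence is at most $nNg\delta^2\le J\log(2q)/10$. Each changed letter alters at least $m$ entries of $P$ by at least $\theta\delta$, and different letters alter different entries. So we may take $\alpha=m\theta^2\delta^2=\nu\delta^2/8$. The bound $c\alpha J$ is the stated one.

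(ii) Take $\Omega\in\{-1,1\}^{r\times r}$, so that $q=1$ and $J=r^2$. At least half of these matrices satisfy $\|\Omega\|_{\rm op}^2\le C_0r$ for an absolute constant $C_0\ge1$ [19, Theorem 4.4.5]. We keep those. Define
$$
\xi_k'=\delta(\Omega\xi)_k+\sqrt{1-r\delta^2}\,e,\qquad\delta^2=1/\{20C_0\max(n,r)\}.
$$
Attach $m$ variables to each $\xi_k'$ with loading $\theta$, and make any leftover variables independent. There are at most $2r+1$ clusters.

The correlation matrix of $(\xi,\xi')$ has norm at most $3$, so $\|P\|_{\rm op}\le1+3\nu/8\le\nu$. Revealing $(\xi,\xi')$ shows, as in (i), that the divergence is at most $nr^2\delta^2\le J\log(2)/10$. Each changed letter alters $m^2$ entries of $P$ by $2\theta^2\delta$. So we may take $\alpha=c\nu^2\delta^2$, which gives the claim. ∎

**Proof of Theorem 2.** Let $a\in(0,1)$ be a small absolute constant, and suppose that $n,d\ge\max(60,2/a)$. Set
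$$
\nu=\min(\lambda,ad),\qquad r=\max\big\{1,\big\lfloor\min(ad/\lambda,\tfrac14\log_2K)\big\rfloor\big\}.
$$
Then
$$
\nu\ge\max(2,d/n),\qquad r+2^r\le\min(K,3d^{1/4}),\qquad ca\min\{\lambda\log(2K),d\}\le r\nu\le ad .
$$
By Lemma B2(i) with $q=1$, there is a subfamily of $\mathcal N(K,\lambda)$ whose minimax risk is at least $c_1r\nu d/n$, where $c_1$ does not depend on $a$. By Lemma B1, throughout this subfamily,
$$
R(\mathcal G)\le\frac Cn\{\sqrt d+(r\nu)^2\}\le C(d^{-1/2}+a)\,\frac{r\nu d}n .
$$
Choose $a$ small and then $n_0$ large, so that $2R(\mathcal G)\le c_1r\nu d/(2n)$. The result follows. ∎

**Proof of Proposition 2.** Let $h_1,\dots,h_d$ be the rows of a Hadamard matrix, with $h_1=(1,\dots,1)$. Put $a^2=\log(d)/(10nd)$, so that $a\le1/d$. For $j\in\{2,\dots,d\}$, let $X=Uh_\ell$, where $U$ is uniform on $(-1,1)$ and $\ell$ is independent of $U$, with
$$
\Pr(\ell=t)=(1-a)/d+a\,\mathbf 1(t=j).
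$$
This is a mixture of extremal copulas, as studied in [11]. The sign vector of two observations is determined by the one with the larger $|U|$, so $S$ is distributed as $\pm h_\ell$. Consequently,
$$
T=T_j=(1-a)I+ah_jh_j^\top .
$$
This matrix has norm at most $2$. It belongs to $\mathcal T_{\mathcal G}$, where $\mathcal G$ splits the indices according to the signs of $h_j$.

If $\ell\notin\{1,j\}$, then $h_\ell$ sums to zero over both clusters and $y_1=y_2=0$. The complementary event has probability at most $3/d$, and $y_1+y_2\le d$ always. Lemma B1 gives $R(\mathcal G)\le Cd/n$.

For $j\ne j'$, we have $\|T_j-T_{j'}\|^2=2a^2d^2=d\log(d)/(5n)$. Bounding the Kullback–Leibler divergence by the $\chi^2$ divergence, the law of the sample has divergence at most $nda^2=\log(d)/10$ from the one with $a=0$. Fano's inequality for these $d-1$ hypotheses completes the proof. ∎

**Proof of Theorem 3.** *Upper bound.* Let $\tau_k$ be the Kendall correlation within a cluster of size $m_k\ge2$. Since $0\le1+(m_k-1)\tau_k\le\lambda$, we have
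$$
(m_k-1)|\tau_k|\le\lambda,\qquad m_k(\tau_k)_+\le\min(\lambda,m_k).
$$
As $(\rho_k)_+\le(\pi/2)(\tau_k)_+$ and $K\le s$, Lemma B1 gives $R(\mathcal G)\le Cs^2/n$. Theorem 1 then yields the second term of the minimum.

For the first term, note that $\|T-I\|^2\le\|T\|^2\le\lambda d$. Moreover, $T-I$ has at most $K$ eigenvalues on the vectors that are constant on clusters, each of modulus at most $\lambda$. Its other eigenvalues are the $-\tau_k$, with multiplicities $m_k-1$. So also $\|T-I\|^2\le K\lambda^2+K\lambda$, and hence $\|T-I\|^2\le2\lambda s$. Both bounds transfer to $P$ because the sine is Lipschitz.

*Lower bound.* Write $\Delta=\Delta(K,\lambda)$ and $r_1=\max\{1,\lfloor s/(3\lambda)\rfloor\}$. Then $r_1\asymp s/\lambda$, $3r_1\le K$ and $r_1\lambda\le d$. If $r_1\ge6$, Lemma B2(ii) gives the lower bound
$$
c\min(\lambda s,\ s^2/n).\tag{B.7}
$$

Suppose next that $r_1\log r_1\le d$. Let $g$ be the largest integer in $[1,r_1]$ such that $(2\lfloor r_1/g\rfloor)^g\le2K/3$; the value $g=1$ qualifies. Put $q=\lfloor r_1/g\rfloor$ and $r=gq$, so that $r_1/2\le r\le r_1$ and $r+(2q)^g\le K$. Either $g=r_1$ or $(2q)^{g+1}>2K/3$. In both cases $g\log(2q)\ge c\min(r_1,\log K)$, and therefore
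$$
\lambda g\log(2q)\ge c\min\{\lambda\log(2K),d\}.
$$
Lemma B2(i) gives the lower bound
$$
c\min(\lambda s,\ \Delta).\tag{B.8}
$$

When both (B.7) and (B.8) apply, they prove the claim. If $r_1<6$, then (B.8) applies and $s^2/n\le C\Delta$. If $r_1\log r_1>d$, then (B.7) applies, and $s^2\ge\lambda d^2/\log^2d\ge c\lambda d\log(2K)$ shows that $\Delta\le Cs^2/n$. The claim therefore holds in every case. ∎
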